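\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hwe}{hwe}
\DeclareMathOperator{\wwe}{wwe}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\hr}{\widehat R}
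\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\size}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Weights of Hamming type]{Weights of Hamming Type and\\ a Converse to the MacWilliams Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weight on a finite ring respects duality if the weight enumerator of a linear code determines that of its dual. We characterize the weights with maximal symmetry that respect duality over every finite ring, and all weights that respect duality over every finite commutative ring. The ring must be Frobenius, and the weight must satisfy the classical MacWilliams identities for some alphabet size. This completes Wood's classification for chain rings and matrix rings. If the dual enumerator is required to depend linearly on the enumerator, the same characterization holds with no hypothesis on the ring or on symmetry.
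\end{abstract}

\maketitle

\section{Introduction}

Over a finite field $\F_q$, a single linear substitution carries the Hamming weight enumerator of a linear code to that of its dual \cite{MacW}:
\[ \hwe_{C^\perp}(X,Y)=\frac1{\size C}\hwe_C(X+(q-1)Y,X-Y). \]
We ask which other weights behave in this way.

Let $R$ be a finite ring with $1\ne0$. A \emph{weight} is a function $w:R\to\Z$ with $w(0)=0$ and $w(a)>0$ for $a\neq0$, extended additively to $R^n$. Write $d$ for its largest value on $R$. A left linear code $C\subseteq R^n$ has enumerator and dual
\[ \wwe_C(X,Y)=\sum_{c\in C}X^{nd-w(c)}Y^{w(c)},\qquad C^\perp=\{y\in R^n: C\cdot y=0\}. \]
Following Wood \cite{W24}, we say that $w$ \emph{respects duality} if $\wwe_C=\wwe_{C'}$ implies $\wwe_{C^\perp}=\wwe_{C'^\perp}$, and that $w$ has \emph{maximal symmetry} if $w(uau')=w(a)$ for all units $u,u'$. Scaling $w$ affects neither property, so we may take $w$ to be \emph{primitive}: its values have greatest common divisor $1$.

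\begin{defn}
A weight $w$ is of \emph{Hamming type} if $R$ is Frobenius and, for some generating character $\chi$ and integer $r\ge2$,
\begin{equation}\label{eq:type}
\sum_{b\in R}\chi(ab)\,t^{w(b)}=(1+(r-1)t)^{d-w(a)}(1-t)^{w(a)},\qquad a\in R.
\end{equation}
It is \emph{split} if there is an idempotent $e\ne0,1$ with $w(a)=w(ae)+w(a(1-e))$ for all $a\in R$.
\end{defn}

Condition \eqref{eq:type} is a finite computation in $R$. Our main result says that it decides the question for codes of all lengths.

\begin{thm}\label{thm:main}
Let $w$ be a primitive weight on a finite ring $R$. Assume at least one of the following:
\begin{itemize}
\item[(i)] $w$ has maximal symmetry;
\item[(ii)] $R$ is a product of local rings \textup{(}for example, $R$ is commutative\textup{)};
\item[(iii)] $w$ is not split.
\end{itemize}
Then $w$ respects duality if and only if $w$ is of Hamming type.
\end{thm}

For linear identities, none of these assumptions is needed.

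\begin{thm}\label{thm:linear}
For any primitive weight $w$ on any finite ring $R$, the following are equivalent.
\begin{itemize}
\item[(a)] $w$ is of Hamming type.
\item[(b)] For some integer $r\ge 2$, every left linear code $C$ satisfies
\[ \wwe_{C^\perp}(X,Y)=\frac1{\size C}\wwe_C(X+(r-1)Y,X-Y). \]
\item[(c)] For each length and size, some linear map sends $\wwe_C$ to $\wwe_{C^\perp}$ for all left linear codes $C$ of that length and size.
\end{itemize}
\end{thm}

In the cases studied most often, Theorem~\ref{thm:main} gives short lists.

\begin{cor}\label{cor:lists}
Up to scaling, the following hold.
\begin{enumerate}
\item Let $R$ be a finite local Frobenius ring \textup{(}for example, a chain ring\textup{)} or a matrix ring $M_{k\times k}(\F_q)$. The weights with maximal symmetry that respect duality are the Hamming weight and, if $R$ is $\Z/4\Z$, $\F_2[x]/(x^2)$ or $M_{2\times2}(\F_2)$, the homogeneous weight.
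\item Among all weights on $\Z/p^m\Z$, $p$ prime, only the Hamming weight and the Lee weight on $\Z/4\Z$ respect duality.
\item Suppose the homogeneous weight on a finite ring $R$ is positive on nonzero elements. It respects duality if and only if $R$ is a field or one of
\[ \Z/4\Z,\quad \F_2[x]/(x^2),\quad M_{2\times2}(\F_2),\quad \F_3\times\F_3,\quad \F_2\times\F_4. \]
\end{enumerate}
\end{cor}

The closest earlier work is Wood's. The chain ring case of (1) was announced in the abstract \cite{Wtalk}. It is proved in \cite{W24} for weakly monotone weights, for weights whose least positive value is taken only on units or only on nonunits, and for rings of length at most $3$. Over matrix rings, \cite{W24} settles $k=2$, the homogeneous weight, and nondegenerate weights satisfying a condition on their small values. A family of weights is left open there already for $k=3$.

Without maximal symmetry, \cite{W26} proves failure over finite fields for nondegenerate weights with $w(-a)=w(a)$, a unique minimizing orbit, and a further genericity property. Failures over $\Z/m\Z$ are known for the Lee weight \cite{AW} and the homogeneous weight \cite{W23}. Identities of the form (b) for the Lee and Euclidean weights are examined in \cite{TZK}. The positive cases in (1) and (2) are due to \cite{MacW,HKCSS,W99,W24}.

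The proofs in \cite{W24,W26} construct two codes with equal enumerators and then count dual codewords of small weight. We keep Wood's description of codes by multiplicity functions, but treat the whole dual enumerator at once. Each codeword weight is a linear form in the multiplicities. So is the logarithm of each term in the Fourier expansion of the dual enumerator. Two tasks remain.
\begin{itemize}
\item The two families of linear forms must be separated. We use finite differences, a familiar device for sums of functions of linear forms; cf.\ \cite{DS}. For example, the lists $(0,0),(1,1)$ and $(1,0),(0,1)$ have the same first coordinates and the same second coordinates, but different coordinate sums. This produces two lists of codes, and each list must then be merged into one code.
\item For a split weight on a product of rings, the enumerator is a product. We must show that this product does not determine its factors, even when the rings have coprime orders.
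\end{itemize}

Part~1 carries out the first task and proves Theorems~\ref{thm:main}(iii) and~\ref{thm:linear}. Part~2 studies weights of Hamming type with maximal symmetry. Part~3 carries out the second task and completes Theorem~\ref{thm:main}. We do not know whether Theorem~\ref{thm:main} holds when (i), (ii) and (iii) all fail.

\part{Generalities}

\section{Preliminaries}

Write $\U$ for the group of units of $R$ and $J$ for its Jacobson radical. The character group $\hr$ of $(R,+)$ is a right $R$-module via $\pi^a(b)=\pi(ab)$; its zero element is the trivial character $\one$. A character $\chi$ is \emph{generating} if $a\mapsto\chi^a$ is an isomorphism $R\to\hr$. Such a character exists exactly when $R$ is Frobenius \cite[Theorem~3.10]{W99}. The pairing $\chi(ab)$ is then nondegenerate in both variables.

We abbreviate $W_C(t)=\wwe_C(1,t)$. Appending zero coordinates to $C$ does not change $W_C$.

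For a function or polynomial $P$, let $\norm P$ be the sum of the absolute values of its values or coefficients. Inequalities between polynomials are coefficientwise. We use P\'olya's theorem \cite[Theorem~56]{HLP} in this form: if a real polynomial $P$ is positive on $[0,\infty)$ and $\beta>0$, then, for all large $n$, every coefficient of $(1+\beta t)^nP$ up to its degree is positive.

\section{MacWilliams identities}

We first collect the properties of weights of Hamming type.

\begin{prop}\label{prop:type}
Let $w$ satisfy \eqref{eq:type}, and put $S=\{s\in R:w(s)=1\}$.
\begin{enumerate}
\item The identity of Theorem~\textup{\ref{thm:linear}(b)} holds.
\item We have $\size R=r^d$, $\size S=d(r-1)$, and
\begin{equation}\label{eq:wS}
r\,w(a)=\sum_{s\in S}(1-\chi(as))=\sum_{s\in S}(1-\chi(sa)).
\end{equation}
In particular, $S=-S$, and $S$ generates $(R,+)$.
\item If $g\ne0$ and three distinct $s\in S$ satisfy $s+g\in S$, then $g\in S$.
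\end{enumerate}
\end{prop}

\begin{proof}
In homogeneous form, \eqref{eq:type} reads
\[ \sum_b\chi(ab)X^{d-w(b)}Y^{w(b)}=(X+(r-1)Y)^{d-w(a)}(X-Y)^{w(a)}. \]
For a left linear code, $\size C^{-1}\sum_{x\in C}\chi(x\cdot y)$ is the indicator function of $C^\perp$. Multiplying it by $X^{nd-w(y)}Y^{w(y)}$ and summing over $y$ gives (1). This is the usual Poisson summation argument.

The case $a=0$ gives $\size R$ and $\size S$. Applied twice, the substitution $(X,Y)\mapsto(X+(r-1)Y,X-Y)$ is multiplication by $r$. Hence Fourier inversion and complex conjugation show that \eqref{eq:type} also holds with $\chi(ba)$ in place of $\chi(ab)$. The coefficients of $t$ give \eqref{eq:wS}. These sums are real, so $S=-S$. They are nonzero for $a\ne0$, so $S$ generates $(R,+)$.

Let $K_j(a)$ be the coefficient of $t^j$ in \eqref{eq:type}. It is the $j$th elementary symmetric function of $d$ numbers $\xi\in\{r-1,-1\}$, each satisfying $\xi^2=(r-1)+(r-2)\xi$. Thus
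\[ K_1^2=d(r-1)+(r-2)K_1+2K_2. \]
Since $K_j$ is the Fourier transform of the set of elements of weight $j$, an element of weight at least $2$ is the sum of at most two ordered pairs from $S$. This proves (3).
\end{proof}

A condition that looks weaker than \eqref{eq:type} already implies it.

\begin{lem}\label{lem:power}
Let $w$ be primitive, let $\chi$ be a generating character, and put $P_a=\sum_b\chi(ab)t^{w(b)}$. If some $y\in1+t\C[[t]]$ satisfies $P_a=P_0\,y^{w(a)}$ for all $a$, then $w$ is of Hamming type.
\end{lem}

\begin{proof}
By primitivity, $y$ is a rational function. Write $y=y_1/y_2$ in lowest terms, with $y_1(0)=y_2(0)=1$, and choose $a$ with $w(a)=d$. Then $y_1^d\mid P_a$ and $y_2^d\mid P_0$, so $y_1,y_2$ have degree at most $1$. As $P_a(1)=0\ne P_0(1)$, we have $y_1=1-t$. As $\deg P_a\le d=\deg P_0$, we have $y_2=1+\beta t$ with $\beta\neq0$. Therefore $P_0=(1+\beta t)^d$. Both $d\beta$ and $\beta^d$ are nonnegative integers, so $\beta$ is a positive integer. Take $r=\beta+1$.
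\end{proof}

\begin{ex}\label{ex:blocks}
Let $\chi$ be a generating character, and let $R=V_1\oplus\dots\oplus V_d$ for additive subgroups of order $r$. Suppose there is a permutation $\sigma$ with $\chi(V_iV_j)=1$ for $j\ne\sigma(i)$. Then the number of nonzero components is a weight of Hamming type, because the sum in \eqref{eq:type} factors over the $V_j$. An instance is $\F_9=\F_3\oplus\F_3\sqrt{-1}$, with weight $1$ on nonzero squares and $2$ on nonsquares.
\end{ex}

\section{Linear codes via multiplicity functions}

We now describe $W_C$ and $W_{C^\perp}$ in a common form. For $\pi\in\hr$, put
\[ f(\pi)=\sum_{b\in R}\pi(b)t^{w(b)},\qquad h(\pi)=\log\frac{f(\pi)}{f(\one)}\in t\C[[t]]. \]
If $\pi\ne\one$, then $f(\pi)$ vanishes at $t=1$, so $h(\pi)\ne0$.

Let $(A,v)$ stand for either $(R,w)$ or $(\hr,h)$. In both cases $A$ is a right module of order $\size R$, and $v$ vanishes only at zero. The values of $v$ lie in a rational vector space $V$, namely $\Q$ or $t\C[[t]]$. The group ring $\Z[V]$, with basis elements $[z]$ for $z\in V$, is an integral domain because $V$ is torsion-free.

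Let $F$ be a free right module of column vectors. For $\eta:F\to\Q$ and $\phi:F\to V$, put $\ip{\eta,\phi}=\sum_\la\eta(\la)\phi(\la)$, and define
\[ D_v(\eta)=\sum_{x\in\Hom_R(F,A)}[\ip{\eta,v\circ x}]\in\Z[V]. \]
If $\eta$ has nonnegative integer values, let $C_\eta$ be the left code whose generator matrix contains each column $\la$ exactly $\eta(\la)$ times.

\begin{lem}\label{lem:two}
If $C_\eta$ has length $n$, then
\begin{align*}
\sum_{x\in\Hom_R(F,R)}t^{\ip{\eta,w\circ x}}&=\frac{\size F}{\size{C_\eta}}\,W_{C_\eta},\\
\sum_{x\in\Hom_R(F,\hr)}\exp\ip{\eta,h\circ x}&=\frac{\size F}{f(\one)^n}\,W_{C_\eta^\perp}.
\end{align*}
\end{lem}

\begin{proof}
Let $\la_1,\dots,\la_n$ be the columns. The map $x\mapsto(x(\la_i))_i$ is a homomorphism onto $C_\eta$, which gives the first formula. A vector $y$ lies in $C_\eta^\perp$ exactly when $\sum\la_iy_i=0$. Hence
\[ \size F\,W_{C_\eta^\perp}=\sum_{\psi\in\widehat F}\prod_i\sum_{b\in R}\psi(\la_ib)t^{w(b)}. \]
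The characters $\psi$ correspond bijectively to the homomorphisms $x:F\to\hr$ via $x(\la)(b)=\psi(\la b)$. This gives the second formula.
\end{proof}

\begin{lem}\label{lem:transfer}
Suppose $w$ respects duality. If $\eta,\eta':F\to\Q_{\ge0}$ satisfy $D_w(\eta)=D_w(\eta')$, then $D_h(\eta)=D_h(\eta')$.
\end{lem}

\begin{proof}
After scaling and changing the values at $0$, we may assume that $\eta,\eta'$ are integral and have the same sum. For every $k\ge1$, the first formula of Lemma~\ref{lem:two} gives $W_{C_{k\eta}}=W_{C_{k\eta'}}$, since both have constant term $1$. By the second formula, the multisets $\{\exp\ip{\eta,h\circ x}\}_x$ and $\{\exp\ip{\eta',h\circ x}\}_x$ have the same $k$th power sum. By Newton's identities they are equal. Take logarithms.
\end{proof}

\section{Finite differences}

In this section $w$ is primitive. Fix a free module $F$ and a surjective homomorphism $x_0:F\to\hr$, and put $\phi_0=h\circ x_0$. The zero set of $\phi_0$ is $\ker x_0$, which has index $\size R$. Let $\mathcal Z$ be the group of integer-valued functions on $F$ with sum zero.

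Say that $\phi:F\to V$ \emph{controls} $\phi_0$ if there is a $\Q$-linear map $\Theta:V\to t\C[[t]]$ with
\[ \phi_0(\la)=\Theta(\phi(\la)-\phi(0)),\qquad \la\in F. \]

\begin{lem}\label{lem:control}
If $w\circ x$ controls $\phi_0$ for some $x\in\Hom_R(F,R)$, then $w$ is of Hamming type.
\end{lem}

\begin{proof}
We have $\ker x\subseteq\ker x_0$, and $\ker x$ has index at most $\size R$. So the kernels agree and $x$ is onto. Thus $x_0$ is $x$ followed by an isomorphism $a\mapsto\chi^a$ from $R$ to $\hr$. In particular $R$ is Frobenius. Now $h(\chi^a)=w(a)\Theta(1)$, and Lemma~\ref{lem:power} applies with $y=\exp\Theta(1)$.
\end{proof}

\begin{lem}\label{lem:diff}
Let $\Phi$ be a finite nonempty set of functions, none of which controls $\phi_0$. There are lists $\eta_1,\dots,\eta_n$ and $\eta'_1,\dots,\eta'_n$ in $\mathcal Z$ such that
\[ \nu(\phi)=\sum_{i=1}^n[\ip{\eta_i,\phi}]-\sum_{i=1}^n[\ip{\eta'_i,\phi}] \]
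vanishes for all $\phi\in\Phi$. Moreover, the coefficient of $[0]$ in $\nu(\phi)$ is nonnegative for every function $\phi$, and positive for $\phi=\phi_0$.
\end{lem}

\begin{proof}
Let $\Phi=\{\phi_1,\dots,\phi_p\}$. For each $j$, some integer relation among the vectors $\phi_j(\la)-\phi_j(0)$ fails for the vectors $\phi_0(\la)$. This gives $\alpha_j\in\mathcal Z$ with $\ip{\alpha_j,\phi_j}=0\ne\ip{\alpha_j,\phi_0}$. Define the lists by expanding, in $\Z[\mathcal Z]$,
\[ \prod_{j=1}^p(1-[\alpha_j])(1-[-\alpha_j])=\sum_{i=1}^n[\eta_i]-\sum_{i=1}^n[\eta_i']. \]
Then $\nu(\phi)=\xi\xi^*$, where $\xi=\prod_j(1-[\ip{\alpha_j,\phi}])$ and $[z]^*=[-z]$. The coefficient of $[0]$ in $\xi\xi^*$ is the sum of the squares of the coefficients of $\xi$. We have $\xi=0$ for $\phi\in\Phi$. For $\phi=\phi_0$ we have $\xi\ne0$, since $\Z[V]$ is a domain.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:linear}}]
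By Proposition~\ref{prop:type}, (a) implies (b), and clearly (b) implies (c). Suppose (c) holds and (a) fails. By Lemma~\ref{lem:control}, we may apply Lemma~\ref{lem:diff} to $\Phi=\{w\circ x:x\in\Hom_R(F,R)\}$. For an integer $K$, viewed as a constant function on $F$,
\begin{equation}\label{eq:lin}
\sum_iD_v(K+\eta_i)-\sum_iD_v(K+\eta'_i)=\sum_x[K\ip{1,v\circ x}]\,\nu(v\circ x).
\end{equation}
This vanishes for $v=w$.

Take $K$ so large that all $K+\eta_i$ and $K+\eta_i'$ are positive. For $k\ge1$, the codes given by $k(K+\eta_i)$ and $k(K+\eta'_i)$ all have length $kK\size F$ and size $\size F$. The two lists of codes have the same sum of enumerators, hence by (c) the same sum of dual enumerators. Newton's identities, used as in Lemma~\ref{lem:transfer}, show that \eqref{eq:lin} vanishes for $v=h$.

For all but finitely many $K$, only those $x$ with $\ip{1,h\circ x}=\ip{1,\phi_0}$ contribute to the coefficient of $[K\ip{1,\phi_0}]$ on the right. That coefficient is positive by Lemma~\ref{lem:diff}, a contradiction.
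\end{proof}

\section{Merging a list of codes}

Without linearity, each list must be replaced by a single code. We keep the notation of the previous section.

For a submodule $B\subseteq A$, put $v_B(a)=\size B^{-1}\sum_{b\in B}v(a+b)$. For $\mathbf x=(x_1,\dots,x_n)\in\Hom_R(F^n,A)$, put
\[ I=\sum_i\im x_i,\qquad B_i=\sum_{j\ne i}\im x_j. \]
Call $i$ \emph{essential} if $B_i\neq I$. For a nonempty set $E$ of essential indices, define
\[ \phi_{\mathbf x,E}=\sum_{i\in E}v_{B_i}\circ x_i:F\to V. \]
The natural map
\begin{equation}\label{eq:onto}
I\longrightarrow\bigoplus_{i\in E}I/B_i
\end{equation}
is onto, because $\im x_i$ maps onto the $i$th summand and to zero in the others. In particular $\size E\le\log_2\size R$. Hence the set $\Phi_v$ of all the functions $\phi_{\mathbf x,E}$, for all $n$, is finite.

Call $\mathbf x$ \emph{simple} if one $x_i$ is onto and the others are zero. In that case the only function $\phi_{\mathbf x,E}$ is $v\circ x_i$.

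\begin{lem}\label{lem:simple}
If $w$ is not split and $\phi_{\mathbf x,E}$ controls $\phi_0$, then $\mathbf x$ is simple.
\end{lem}

\begin{proof}
Put $K_i=x_i^{-1}(B_i)$ and $K_E=\bigcap_{i\in E}K_i$. The function $v_{B_i}\circ x_i$ factors through $F/K_i\cong I/B_i$. So $\phi_0$ vanishes on $K_E$, and $K_E\subseteq\ker x_0$. By \eqref{eq:onto},
\[ \size R\le\size{F/K_E}\le\prod_{i\in E}\size{F/K_i}=\frac{\size I}{\size{\bigcap_{i\in E}B_i}}\le\size R. \]
Equality holds throughout. Thus $I=A$, $\bigcap_{i\in E}B_i=0$, and $\hr\cong F/K_E\cong\bigoplus_{i\in E}F/K_i$. Under this isomorphism, $h$ is a sum of functions of the separate components. If $\size E=1$, then $\mathbf x$ is simple.

Suppose $\size E\ge2$. Then $\hr=A_1\oplus A_2$ for nonzero right submodules, and $f$ is the product of a function on $A_1$ and a function on $A_2$. The annihilators of $A_2$ and $A_1$ in $R$ are complementary nonzero left ideals $Re$ and $R(1-e)$, for an idempotent $e$. By Fourier inversion, $t^{w(b)}$ is the product of a function of $be$ and a function of $b(1-e)$. Since $w(0)=0$, this gives $w(b)=w(be)+w(b(1-e))$, contrary to hypothesis.
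\end{proof}

\begin{thm}\label{thm:nonsplit}
A primitive weight that is not split and respects duality is of Hamming type.
\end{thm}

\begin{proof}
Suppose $w$ is not of Hamming type. By Lemmas~\ref{lem:control} and~\ref{lem:simple}, no member of $\Phi_w$ controls $\phi_0$. Apply Lemma~\ref{lem:diff} to the set $\Phi$ of all members of $\Phi_w\cup\Phi_h$ that do not control $\phi_0$. Define $\eta$ on $F^n$ by
\[ \eta(\la_1,\dots,\la_n)=\size F^{-n}K+\size F^{1-n}\sum_i\eta_i(\la_i), \]
and define $\eta'$ from the $\eta_i'$ in the same way. For large $K$ both are nonnegative.

Summing over the variables other than $\la_i$ in the $i$th term gives
\[ \ip{\eta,v\circ\mathbf x}=Kv_I(0)+\sum_i\ip{\eta_i,v_{B_i}\circ x_i}. \]
If $i$ is not essential, then $v_{B_i}\circ x_i$ is constant, so its term is zero. Let $E_0$ be the set of essential indices. Permuting the entries of $\mathbf x$ in all ways, we find that its orbit contributes to $D_v(\eta)$ a fixed rational multiple of
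\[ [Kv_I(0)]\sum_{\iota}\prod_{i\in E_0}[\ip{\eta_{\iota(i)},v_{B_i}\circ x_i}], \]
where $\iota$ runs over the injections $E_0\to\{1,\dots,n\}$.

Apply inclusion--exclusion over the set partitions of $E_0$. It writes the sum over injections as an integer polynomial, independent of the list $(\eta_l)$, in the elements
\[ \sum_{l=1}^n[\ip{\eta_l,\phi_{\mathbf x,E}}],\qquad\emptyset\ne E\subseteq E_0. \]
Unless $v=h$ and $\mathbf x$ is simple, every $\phi_{\mathbf x,E}$ lies in $\Phi$. The orbit then contributes equally to $D_v(\eta)$ and $D_v(\eta')$. Hence $D_w(\eta)=D_w(\eta')$, whereas
\[ D_h(\eta)-D_h(\eta')=[Kh_{\hr}(0)]\sum_{x:F\to\hr\text{ onto}}\nu(h\circ x). \]
The last sum has a positive coefficient at $[0]$. This contradicts Lemma~\ref{lem:transfer}.
\end{proof}

\part{Weights with Maximal Symmetry}

\section{Idempotents and elements of weight one}

The first lemma describes how the weights in Theorem~\ref{thm:main} can split.

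\begin{lem}\label{lem:central}
Assume \textup{(i)} or \textup{(ii)} of Theorem~\textup{\ref{thm:main}}. Then $R$ is a product of rings $R_i$ such that $w$ is the sum of its restrictions to the $R_i$, and no restriction is split. Each factor satisfies the same assumption.
\end{lem}

\begin{proof}
By induction on $\size R$, it suffices to show that a splitting idempotent $e$ is central. Under (ii), every idempotent is central. Under (i), let $z\in eR(1-e)$. Then $1+z$ is a unit, so $w(e)=w(e(1+z))=w(e)+w(z)$, and $z=0$. Likewise $(1-e)Re=0$.
\end{proof}

Let $a\mapsto\bar a$ be a ring surjection from $R$ onto $M_{k\times k}(\F_q)$, which is then one of the simple factors of $R/J$. Units lift to units of $R$. The matrix units of this factor lift to matrix units $e_{ij}\in R$, and $e_{11}Re_{11}$ is local. We let $g\in\GL(k,\Z)$ act through the unit $\sum g_{ij}e_{ij}+1-\sum e_{ii}$, and we place $\GL(2,\Z)$ in the upper left corner. Put $\epsilon_i=e_{11}+\dots+e_{ii}$.

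\begin{lem}\label{lem:ranks}
Let $w$ be of Hamming type, with maximal symmetry. If $\bar s$ is nonzero and singular for some $s\in S$, then $\epsilon_1,\dots,\epsilon_k\in S$. In all cases, some $s\in S$ has $\bar s=1$.
\end{lem}

\begin{proof}
The set $S$ is invariant under units on both sides and generates $(R,+)$, so the second claim follows from the first. For the first we use Proposition~\ref{prop:type}(3) repeatedly.

Multiplying by units, assume that $\bar s$ is diagonal, with first two entries $1,0$. Then $e_{11}se_{11}$ is a unit of $e_{11}Re_{11}$. Row and column operations with this pivot leave $\bar s$ unchanged and bring $s$ to the form $e_{11}+s_1$, with $e_{11}s_1=s_1e_{11}=0$. We claim that $e_{11}\in S$.

Suppose $s_1e_{22}\ne0$. Put $g=1+e_{21}$. The elements
\[ s,\qquad g^{-1}s=s-e_{21},\qquad sg=s+s_1e_{21} \]
of $S$ are distinct, since $s_1e_{21}$ is nonzero but has zero image. Left multiplication by $g$ adds $e_{21}$ to each of them. So $e_{21}\in S$, and hence $e_{11}\in S$. The case $e_{22}s_1\ne0$ is symmetric.

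In the remaining case, $\GL(2,\Z)$ fixes $s_1$ on both sides. Then $s_1+P\in S$ for every integer $2\times2$ matrix $P$ of rank one with coprime entries. Both $P$ and $P+e_{11}$ have this form for $P=e_{12}$, $e_{21}$, $e_{11}+e_{12}$. Again $e_{11}\in S$.

Finally, suppose $\epsilon_i\in S$ with $i<k$. Each of $P=e_{11}$, $e_{11}+e_{12}$, $e_{11}+e_{21}$ is conjugate to $e_{11}$ under $\GL(2,\Z)$. So $-P\in S$, and $\epsilon_{i+1}-P$ is conjugate to $\epsilon_i$. Hence $\epsilon_{i+1}\in S$.
\end{proof}

\section{Local rings and matrix rings}

Only Theorem~\ref{thm:nonsplit} is needed for the rings considered in \cite{W24}.

\begin{proof}[Proof of Corollary~\textup{\ref{cor:lists}(1),(2)}]
The listed weights respect duality by \cite[Theorem~8.3]{W99} and \cite[\S\S6, 12]{W24}. Conversely, suppose $w$ is primitive and respects duality. The rings in question are not nontrivial products, so $w$ is not split, by Lemma~\ref{lem:central}. Thus $w$ is of Hamming type. By \eqref{eq:wS}, it is determined by $S$.

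Let $R$ be local and let $w$ have maximal symmetry. Since $S$ generates $(R,+)$, it contains a unit, and hence all of $\U$. If $\size\U\ge3$, Proposition~\ref{prop:type}(3) puts every nonzero element of $J$ in $S$, so $w$ is the Hamming weight. If $\size\U\le2$ and $J\ne0$, then $\size R=4$. The one further possibility is then $S=\U$, which gives the homogeneous weight.

Let $R=M_{k\times k}(\F_q)$ with $k\ge2$. By Lemma~\ref{lem:ranks}, either $S=R-\{0\}$ or $S=\U$. Both $g$ and $g+e_{11}$ are invertible when $g=\left[\begin{smallmatrix}x&1\\y&0\end{smallmatrix}\right]\oplus I_{k-2}$ with $y\ne0$. For $k\ge3$, this remains true after adding $e_{13}$ to $g$. Unless $k=q=2$, there are at least three such $g$, so Proposition~\ref{prop:type}(3) excludes $S=\U$. For $k=q=2$, the choice $S=\U$ gives the homogeneous weight.

For (2), apply Galois automorphisms to \eqref{eq:wS}. They show that $w(ja)=w(a)$ for all $j$ prime to $p$. So $w$ has maximal symmetry, and (1) applies.
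\end{proof}

\part{Products of Rings}

\section{Realizable functions}

Our next goal is to find one rational function that is a ratio of weight enumerators over two unrelated matrix rings. This section provides the freedom to prescribe codeword weights. As in \cite[\S16]{W24}, we solve for signed multiplicities and then add enough uniform multiplicity to make them nonnegative. Here we need a bound on that amount which does not depend on the information module.

Put $E=\F_q^k$, $Q=q^k$ and $G=\GL(k,\F_q)$. Identify $E^m$ with the module of $k\times m$ matrices, and write $\col x\subseteq E$ for the column space of $x$. Let $\mu$ be the M\"obius function of the lattice of subspaces of $E$. Let $\psi(a)=\psi_0(\tr a)$ for a nontrivial additive character $\psi_0$ of $\F_q$.

In this section and the next, $v$ is a weight on $M_{k\times k}(\F_q)$ that depends only on rank. We assume it is \emph{nondegenerate} (cf.\ \cite[\S19]{W24}), meaning that
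\[ \sum_{a\in M_{l\times l}(\F_q)}v(a)\psi(-a)\ne0,\qquad 1\le l\le k, \]
where $l\times l$ matrices are placed in the upper left corner.

Call $\omega:E^m\to\Q$ \emph{realizable} if it is a nonnegative rational combination of the functions $x\mapsto v(x\la)$, $\la\in M_{m\times k}(\F_q)$. Its \emph{enumerator} is $Z(t)=\sum_xt^{\omega(x)}$. If $\omega$ is realizable and positive on nonzero elements, then $Z(t^D)=W_C(t)$ for some linear code $C$, whenever $D$ is sufficiently divisible. Realizable functions are $G$-invariant, and they are closed under sums and under composition with module homomorphisms. The number $H(x)$ of nonzero columns is realizable.

\begin{lem}\label{lem:margin}
There are integers $0=\rho_0<\rho_1<\dots<\rho_k$ with the following property. Put $\rho(x)=\rho_{\rk x}$. For any $m$, let $\delta:E^m\to\Q$ be $G$-invariant and supported on matrices of rank $k$. Then $c\rho+\delta$ is realizable for every rational $c\ge\norm\delta$.
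\end{lem}

\begin{proof}
Write $v(a)=\sum_b\hat v(b)\psi(ba)$. On $G$, the function $\hat v$ has a constant nonzero rational value $\hat v(1)$. For $x_0$ of rank $k$, put
\[ \eta(\la)=\frac1{\size G\,\hat v(1)}\sum_{g\in G}\psi(-gx_0\la). \]
This is rational by Galois invariance, and $\size{\eta(\la)}\le1/\size{\hat v(1)}$. The average over $\la$ of $\eta(\la)v(x\la)$ is
\[ \frac1{\size G\,\hat v(1)}\sum_{g\in G}\ \sum_{b:\,bx=gx_0}\hat v(b). \]
This is the indicator function of the orbit $Gx_0$, since $bx=gx_0$ forces $b\in G$.

Let $\bar v(x)$ be the average of $v(x\la)$ over $\la$; it depends only on $\rk x$. We have shown that $c\alpha\bar v+\delta$ is realizable if $\alpha\ge1/\size{\hat v(1)}$. Averaging over those $\la$ supported in the first column shows that $1-q^{-\rk x}$ is realizable. Take $\rho=\alpha\bar v+\alpha'(1-q^{-\rk x})$, with $\alpha'$ large, and clear denominators.
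\end{proof}

\section{Constructions}

Fix a positive multiple $N$ of $Q\size G^2$. For a positive integer $L$, put
\[ u=N(1-t)^2,\qquad B=1+t^Lu. \]
The polynomial $B$ is positive on $[0,\infty)$, and $B(0)=B(1)=1$. We first construct an enumerator divisible by $B$. Then we replace the factor $B$ by a nearby one.

\begin{lem}\label{lem:divisible}
For all sufficiently large $L$, there is an integer-valued realizable function whose enumerator is divisible by $B$.
\end{lem}

\begin{proof}
Congruences are modulo $B$ in $\Q[t,t^{-1}]$, so $t^{-L}\equiv-u$. We will choose integers $m_0,a,L,b,j$, in that order. Consider the module of tuples
\[ y\in E^{m_0},\qquad y'\in E^b,\qquad x_i=(\sigma_i,z_i)\in E\times E^a\quad(1\le i\le j), \]
subject to $\sigma_1+\dots+\sigma_j=0$. It is isomorphic to some $E^m$. On it define
\begin{align*}
\omega={}&jL\rho(y)+\bigl(jL\rho(y',y)+\delta_0(y',y)\bigr)\\
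&+\sum_{i=1}^j\bigl(H(z_i)+L\rho(x_i,y)+\delta_i(x_i,y)\bigr).
\end{align*}
The functions $\delta_0,\dots,\delta_j$ will be integer-valued, $G$-invariant, and zero unless $\rk y=k$. By Lemma~\ref{lem:margin}, $\omega$ is realizable if
\begin{equation}\label{eq:budget}
\norm{\delta_0}\le jL,\qquad\norm{\delta_i}\le L\quad(1\le i\le j).
\end{equation}
Let $Z_y$ be the sum of $t^{\omega-3jL\rho_k}$ over the tuples with a given $y$. We arrange that $\sum_yZ_y\equiv0$.

\emph{Step 1: the terms with $\rk y<k$.} For a subspace $I\subseteq E$ and a character $\pi$ of $E$, put $\gamma(I)=\rho_k-\rho_{\dim I}$ and
\[ g_{I,\pi}=\sum_{(\sigma,z)\in E\times E^a}\pi(\sigma)\,t^{H(z)}(-u)^{\gamma(I+\col(\sigma,z))}. \]
By Galois invariance, $g_{I,\pi}\in\Z[t]$. Detecting the condition $\sum\sigma_i=0$ by characters gives, for $I=\col y\ne E$,
\[ Z_y\equiv\frac1Q\sum_{y'}\sum_\pi\Bigl((-u)^{\gamma(I)+\gamma(I+\col y')}g_{I,\pi}\Bigr)^j. \]
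The number of $y'$ with column space $I'$ is $\sum_{I''\subseteq I'}\mu(I'',I')\size{I''}^b$. Therefore
\begin{equation}\label{eq:low}
\sum_{\rk y<k}Z_y\equiv\frac1Q\sum_\kappa c_\kappa\, q_\kappa^{\,b}\,(Np_\kappa)^j.
\end{equation}
Here $\kappa$ runs over the tuples $(I,I',I'',\pi)$ with $I\ne E$ and $I''\subseteq I'$. The integer $c_\kappa$ is $\mu(I'',I')$ times the number of $y$ with $\col y=I$, and
\[ q_\kappa=\size{I''},\qquad p_\kappa=N^{-1}(-u)^{\gamma(I)+\gamma(I+I')}g_{I,\pi}. \]
The number $n_0$ of indices $\kappa$ depends only on $k$ and $q$. Fix $m_0$ so that $E^{m_0}$ has more than $n_0$ orbits of rank $k$. This fixes the $c_\kappa$.

Since $\gamma(I)\ge1$, we have $p_\kappa\in\Z[t]$ and $p_\kappa(1)=0$. These polynomials do not depend on $L,b,j$. We claim that $\norm{p_\kappa}=o(Q^a)$ as $a\to\infty$. All but $o(Q^a)$ of the matrices $z$ have rank $k$. So $g_{I,\pi}$ differs from $\bigl(\sum_\sigma\pi(\sigma)\bigr)(1+(Q-1)t)^a$ by a polynomial of norm $o(Q^a)$. By unimodality, $\norm{(1-t)(1+(Q-1)t)^a}$ is twice the largest coefficient of $(1+(Q-1)t)^a$, which is also $o(Q^a)$. The claim follows.

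\emph{Step 2: the choice of $\delta_1,\dots,\delta_j$.} Let $\mathcal P$ consist of $0$ and, for each $\kappa$, the integer polynomials
\begin{equation}\label{eq:three}
-\frac{c_\kappa q_\kappa N}{Q(Q-1)\size G}\,p_\kappa,\qquad\frac{q_\kappa N}Q\,p_\kappa,\qquad\frac NQ\,p_\kappa.
\end{equation}
Fix $a$ with $Q\sum_{p\in\mathcal P}\norm p\le Q^a$. Then there is $\Pi\in\Z[t]$ with $\Pi(1)=Q^a$ and $\Pi\ge\pm Qp$ for all $p\in\mathcal P$. Both $\Pi+(Q-1)p$ and $\Pi-p$ have nonnegative coefficients summing to $Q^a$. So we can fix, for each $p\in\mathcal P$, a function $\delta^p:E\times E^a\to\Z$ with
\[ \sum_zt^{H(z)+\delta^p(\sigma,z)}=\begin{cases}\Pi+(Q-1)p,&\sigma=0,\\ \Pi-p,&\sigma\ne0.\end{cases} \]
The Fourier transform of this expression in $\sigma$ is $Q\Pi$ at the trivial character and $Qp$ at the others.

Choose a representative $y$ of each orbit of rank $k$ in $E^{m_0}$, and label $n_0$ of them $y_\kappa$. For $y=y_\kappa$, let $p_{y,i}$ be the first, second or third polynomial in \eqref{eq:three}, according as $i=1$, $2\le i\le b$, or $b<i\le j$. For the other representatives let $p_{y,i}=0$. Set $\delta_i(\cdot,y)=\delta^{p_{y,i}}$. Since $G$ acts freely on matrices of rank $k$, this extends to a $G$-invariant function.

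The norms $\norm{\delta_i}$ are bounded independently of $L,b,j$. Let $L$ be any integer exceeding this bound.

\emph{Step 3: the choice of $\delta_0$.} By P\'olya's theorem, $(1+t)^nB$ and $(1+2t)^nB$ have nonnegative coefficients for some $n$. Their constant terms are $1$, and their values at $1$ are the coprime integers $2^n$ and $3^n$. Fix $b$ so large that, for each integer $c$ with $\size c\le n_0$, we can write $Q^b-c=2^n\alpha+3^n\alpha'$ with integers $\alpha\ge n_0$ and $\alpha'\ge0$. Then
\[ P=c+\alpha(1+t)^nB+\alpha'(1+2t)^nB \]
satisfies $P\ge0$, $P(1)=Q^b$ and $P\equiv c$.

We may therefore choose $\delta_0$ so that $P_y=\sum_{y'}t^{\delta_0(y',y)}$ is congruent to $1$ for each $y_\kappa$, to $-n_0$ for one other representative, and to $0$ for the rest. Finally choose $j\ge b$ with $jL\ge\norm{\delta_0}$. Now \eqref{eq:budget} holds.

\emph{Step 4: cancellation.} For each representative $y$,
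\[ Z_y=P_y\,Q^{j-1}\Bigl(\Pi^j+(Q-1)\prod_{i=1}^jp_{y,i}\Bigr). \]
The $P_y$ sum to zero modulo $B$. Hence, by \eqref{eq:three},
\[ \sum_{\rk y=k}Z_y\equiv\size G\,Q^{j-1}(Q-1)\sum_\kappa\prod_ip_{y_\kappa,i}=-\frac1Q\sum_\kappa c_\kappa\,q_\kappa^{\,b}\,(Np_\kappa)^j. \]
This cancels \eqref{eq:low}.
\end{proof}

\begin{prop}\label{prop:ratio}
Let $L$ be sufficiently large. For every sufficiently small rational $\varepsilon>0$, there are two realizable functions, positive on nonzero elements, whose enumerators have ratio
\[ \frac{B+Nt^L(t^\varepsilon-2+t^{-\varepsilon})}{B}. \]
\end{prop}

\begin{proof}
Put $c=2+2N\sum_{I\subseteq E}\size{\mu(0,I)}$ and $\ell=c\rho_k$. We require $L\ge\ell$. We also require that Lemma~\ref{lem:divisible} hold for the restriction of $v$ to $M_{l\times l}(\F_q)$, for each $l\le k$. The same $N$ is admissible for every $l$.

\emph{Step 1: an auxiliary function.} For each $l$, take the function given by Lemma~\ref{lem:divisible} and pad its matrices $\la$ with zero columns. This extends it to a realizable function on some $E^{m_l}$. Let $\omega_0$ be the sum of these functions on the direct sum $E^m$ of their domains. Put $Z_I=\sum_{x\in I^m}t^{\omega_0(x)}$. By $G$-invariance, $B$ divides $Z_I$ for every nonzero subspace $I$. Also $Z_0=1$.

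The values of $\omega_0$ lie in $D^{-1}\Z$ for some $D$. We work with polynomials in $t^{1/D}$, and call elements of $D^{-1}\Z$ \emph{levels}. Appending a column with the function $H/D$ multiplies $Z_I$ by $1+(\size I-1)t^{1/D}$. So, by P\'olya's theorem, we may assume that $Z=Z_E$ and $U_1=Z/B$ have positive coefficients at all levels from $0$ to their degrees. Quotients by $B$ have integer coefficients, since $B(0)=1$.

\emph{Step 2: making room for perturbations.} On $E^m\oplus E^b$, consider $\omega_0(x)+c\rho(x,y)$. Below, $o(Q^b)$ denotes a polynomial of that norm as $b\to\infty$. By M\"obius inversion, the enumerator is
\[ \sum_I\Lambda_I\,\size I^b\,Z_I,\qquad\text{where}\quad\Lambda_I=\sum_{I'\supseteq I}\mu(I,I')\,t^{c\rho_{\dim I'}}. \]
The elements of rank $k$ contribute $Q^bt^\ell Z+o(Q^b)$. For large $b$, there are thus arbitrarily many of them at each level of the interval $\mathcal I=[\ell,\ell+\deg Z]$.

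We now add $t^Lu\Lambda_0$ to the enumerator. This polynomial is a sum of terms $\mu(0,I')Nt^i(1-t)^2$. In each term $[i,i+2]\subseteq\mathcal I$, because $L\ge\ell$ and $\deg Z\ge L+2$. Each term is produced by changing the values at $2N\size{\mu(0,I')}$ elements of rank $k$ by $\pm1$. Whole orbits can be used, since $\size G$ divides $N$. The total change has norm $c-2$.

Call the resulting function $\omega$. Its enumerator is $BU$, where
\[ U=\Lambda_0+\sum_{I\ne0}\Lambda_I\,\size I^b\,Z_I/B=Q^bt^\ell U_1+o(Q^b) \]
and $\deg U\le\ell+\deg U_1$. The part $T$ of $BU$ that comes from elements of rank $k$ is still $Q^bt^\ell Z+o(Q^b)$, and its coefficients are multiples of $\size G$.

\emph{Step 3: changing the factor.} Let $\tau$ be a new variable, and put
\[ \Delta=\tau-2+\tau^{-1},\qquad\Gamma=\frac1{n'}\sum_{\size i<n}(n^2-i^2)\tau^i, \]
where the integer $n'$ makes $\Gamma(1)=1$. The sequence $n^2-i^2$ has second difference $-2$, and it is at least $2n-1$ for $\size i<n$. Hence $\Delta\Gamma\ge-\frac2{2n-1}\Gamma$. Every level of $t^LU_1$ occurs in $Z$. So we can fix $n\ge2$, independently of $b$, with
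\begin{equation}\label{eq:smooth}
Z\Gamma+Nt^LU_1\Delta\Gamma\ge\tfrac12Z\Gamma.
\end{equation}
Choose a multiple $M=Q^b-o(Q^b)$ of $n'\size G$ with $T\ge Mt^\ell Z$. Put
\[ U_0=U-Mt^\ell U_1=o(Q^b),\qquad U^*=Mt^\ell U_1\Gamma+U_0. \]
For $\theta\in\{0,1\}$, we have $(B+\theta Nt^L\Delta)U^*=(BU-T)+T_\theta$, where
\[ T_\theta=(T-Mt^\ell Z)+Mt^\ell\bigl(Z\Gamma+\theta Nt^LU_1\Delta\Gamma\bigr)+\theta Nt^L\Delta U_0. \]

The first term of $T_\theta$ is nonnegative. By \eqref{eq:smooth}, the second is at least $\frac12Mt^\ell Z\Gamma$. The third is $o(Q^b)$, and it involves only levels in $\mathcal I$ and the powers $\tau^{-1},1,\tau$. So we can fix $b$ with $T_0,T_1\ge0$.

The coefficients of $T_\theta$ are multiples of $\size G$, and $T_\theta=T$ at $\tau=1$. Hence there is an integer-valued $G$-invariant function $\delta_\theta$, supported in rank $k$, with
\[ \sum_{(x,y)}t^{\omega(x,y)}\tau^{\delta_\theta(x,y)}=(B+\theta Nt^L\Delta)U^*. \]
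Suppose $\varepsilon\norm{\delta_\theta}\le1$ for $\theta=0,1$. Then $\omega+\varepsilon\delta_\theta$ differs from $\omega_0+c\rho$ by a function of norm at most $c-1$. By Lemma~\ref{lem:margin}, it is the sum of $\rho$ and a realizable function. It is therefore realizable and positive on nonzero elements. Substituting $\tau=t^\varepsilon$ gives the stated ratio.
\end{proof}

\begin{thm}\label{thm:common}
Let $v_1,v_2$ be nondegenerate weights, depending only on rank, on two matrix rings over finite fields. There are a nonconstant $\Psi\in\Q(t)$ and linear codes $C_i,C_i'$ over the $i$th ring such that
\[ W_{C_1'}/W_{C_1}=\Psi=W_{C_2'}/W_{C_2}. \]
\end{thm}

\begin{proof}
In Proposition~\ref{prop:ratio}, choose $N$, then $L$, then $\varepsilon$, to suit both rings. Replace $t$ by $t^D$, with $D$ sufficiently divisible.
\end{proof}

\section{Final arguments}

We transfer Theorem~\ref{thm:common} to the factors of $R$ by using codes in their socles.

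\begin{lem}\label{lem:socle}
Let $w$ be of Hamming type, and assume \textup{(i)} or \textup{(ii)} of Theorem~\textup{\ref{thm:main}}. There is a nondegenerate weight $v$ on a matrix ring, depending only on rank, such that every enumerator $W_C$ for $v$ is also the enumerator for $w$ of a left $R$-linear code.
\end{lem}

\begin{proof}
Choose a simple quotient $\bar R=M_{k\times k}(\F_q)$ of $R$. Define $\iota:\bar R\to R$ by requiring $\chi(s\,\iota(a))=\psi(\bar sa)$ for all $s\in R$. This is an injective homomorphism of left $R$-modules. Applied coordinatewise, it turns codes with the weight $v=w\circ\iota$ into $R$-linear codes with the same enumerator.

Under (ii) we have $k=1$. Replacing each coordinate by all its multiples by $\F_q^\times$ replaces $v$ by a multiple of the Hamming weight, which is nondegenerate.

Under (i), equation \eqref{eq:wS} gives $v(a)=r^{-1}\sum_{s\in S}(1-\psi(\bar sa))$. The multiset of the $\bar s$ is invariant under $G$ on both sides, so $v$ depends only on rank. Moreover,
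\[ \sum_{a\in M_{l\times l}(\F_q)}v(a)\psi(-a) \]
is $-q^{l^2}/r$ times the number of $s\in S$ for which the upper left $l\times l$ block of $\bar s$ is the identity. That number is positive by Lemma~\ref{lem:ranks}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Weights of Hamming type respect duality by Proposition~\ref{prop:type}. Conversely, suppose $w$ respects duality. Case (iii) is Theorem~\ref{thm:nonsplit}. In cases (i) and (ii), write $R=\prod R_i$ as in Lemma~\ref{lem:central}. Codes and their duals decompose accordingly.

Taking the zero code in all other factors shows that the restriction of $w$ to $R_i$ respects duality. By Theorem~\ref{thm:nonsplit}, it equals $\alpha_iw_i$, where $\alpha_i$ is a positive integer and $w_i$ is of Hamming type, with data $\chi_i,r_i$. For $C=\prod C_i\subseteq R^n$ and $0<t<1$, Proposition~\ref{prop:type}(1) gives
\[ \size C\,W_{C^\perp}(t)=f(\one)^n\prod_iW_{C_i}(y_i),\qquad y_i=\left(\frac{1-t^{\alpha_i}}{1+(r_i-1)t^{\alpha_i}}\right)^{1/\alpha_i}, \]
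where all enumerators are taken with respect to $w$.

Consider any two factors, say $R_1$ and $R_2$. Let $v_1,v_2$ be given by Lemma~\ref{lem:socle}, and apply Theorem~\ref{thm:common} to $\alpha_1v_1,\alpha_2v_2$. We obtain $R_i$-linear codes with $W_{C_i'}=\Psi W_{C_i}$, which we pad to a common length. Use the zero code in the other factors. Then $C_1'\times C_2$ and $C_1\times C_2'$ have the same enumerator. So do their duals, and therefore $\Psi(y_1)=\Psi(y_2)$ for $0<t<1$.

As $t\to1^-$, we have $y_i\sim(\alpha_i(1-t)/r_i)^{1/\alpha_i}\to0$. A nonconstant rational function is injective on some interval $(0,\varepsilon)$. Hence $y_1=y_2$ for $t$ near $1$, which forces $\alpha_1=\alpha_2$ and $r_1=r_2$.

Thus all the $r_i$ are equal, and all the $\alpha_i$ equal $1$ because $w$ is primitive. Multiplying the identities \eqref{eq:type} for the $w_i$ gives \eqref{eq:type} for $w$, with $\chi=\prod\chi_i$.
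\end{proof}

\section{The case of the homogeneous weight}

The homogeneous weight has maximal symmetry \cite[\S2]{W24}. On a Frobenius ring with any generating character $\chi$, it is a positive multiple of
\begin{equation}\label{eq:honold}
1-\frac1{\size\U}\sum_{u\in\U}\chi(au),
\end{equation}
by a formula of Honold \cite{Honold}.

\begin{proof}[Proof of Corollary~\textup{\ref{cor:lists}(3)}]
Suppose the primitive multiple $w$ of the homogeneous weight respects duality. By Theorem~\ref{thm:main}, it is of Hamming type. Comparing \eqref{eq:wS} with \eqref{eq:honold} gives $S=\U$. If $d=1$, then $R$ is a field. Let $d\ge2$. Setting $a=1$ in \eqref{eq:wS} gives
\[ \frac1{\size\U}\sum_{u\in\U}\chi(u)=1-\frac r{d(r-1)}\in[0,1). \]
If $J\ne0$, the sum vanishes, because $\U$ is a union of cosets of $J$. Then $d=r=2$, and $R$ is $\Z/4\Z$ or $\F_2[x]/(x^2)$.

If $J=0$, the left side is a product over the simple factors of $R$. The factor $M_{k\times k}(\F_q)$ contributes $(-1)^k/\prod_{i=1}^k(q^i-1)$, by \eqref{eq:honold} and \cite[\S12]{W24}. So the right side is $1/n$ for an integer $n\ge2$. The solutions are
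\[ (d,r)=(2,3),\ (2,4),\ (3,2),\ (3,3),\ (4,2), \]
with $(\size R,\size\U)=(9,4)$, $(16,6)$, $(8,3)$, $(27,6)$, $(16,4)$. The first three occur among semisimple rings only for $\F_3\times\F_3$, $M_{2\times2}(\F_2)$ and $\F_2\times\F_4$. The last two do not occur.

It remains to check the two products, using Example~\ref{ex:blocks}. On $\F_3\times\F_3$, take $\chi(a)=\exp(2\pi i(a_1+a_2)/3)$ and the subgroups generated by $(1,1)$ and $(1,-1)$. On $\F_2\times\F_4$, take $\chi(a)=(-1)^{a_1+\Tr a_2}$ and the subgroups generated by the three units; for units, $\chi(uu')\ne1$ exactly when $uu'=1$. In both cases we obtain a weight of Hamming type with $S=\U$. It is homogeneous by \eqref{eq:wS} and \eqref{eq:honold}.
\end{proof}

\end{document}
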